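\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}

\title{Independent supports and Fourier partial sums\\ of nearly minimal $L^1$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

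\begin{document}
\maketitle

\begin{abstract}
We construct a probability measure $\mu$ on the circle whose Fourier partial
sums satisfy $\|S_N\mu\|_1\to1$ and whose support is a rationally independent
Cantor set generating a group of Hausdorff dimension zero. Its Fourier
coefficients can decay at any prescribed subpolynomial rate. This strengthens
Ohrysko's theorem that bounded partial sums are compatible with independent
convolution powers. We also determine exactly how small the supports can be:
a necessary and sufficient integral test relates the bound on
$\|S_N\mu\|_1-1$ to the Hausdorff measure of the sets that can carry a given
convolution power. In particular, a nonzero measure with $L^1$-bounded partial
sums can be carried by a set of zero $h$-measure if and only if
$\int_0\log(1/h(t))\,dt/(t\log^2t)=\infty$. The construction also realizes
every finite threshold of convolution regularization. The proofs use random
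binary digits attached to nested partitions, and a lower bound for the partial
sums near points at which a measure resembles an atom.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m$ be Haar probability measure on $\T=\mathbb R/\Z$, and write
$\e(x)=\exp(2\pi ix)$. For a finite complex Borel measure $\nu\in M(\T)$, put
\[
  \widehat\nu(n)=\int_\T\e(-nx)\,d\nu(x),\qquad
  S_N\nu(x)=\sum_{|n|\le N}\widehat\nu(n)\e(nx).
\]
This paper is about the space
\[
  M_b(\T)=\Bigl\{\nu\in M(\T):\|\nu\|_b:=\sup_{N\ge0}\|S_N\nu\|_1<\infty\Bigr\}.
\]
In proving a conjecture of Steinhaus on series with nonnegative partial sums,
Helson \cite{Helson} showed that $M_b(\T)$ lies in the space $M_0(\T)$ of
Rajchman measures, those whose coefficients tend to zero. Weiss \cite{Weiss}
found a singular measure in $M_b(\T)$. Singular measures with positive partial
sums were then given by Katznelson \cite{Katznelson} and by Brown and Hewitt
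\cite{BrownHewitt}.

Andersson proved that all these examples have convolution squares in $L^2$.
He asked whether $M_b(\T)$ contains a measure outside the radical of $L^1$,
and he raised the question of finite regularization thresholds beyond the
square; we follow the account in \cite[Section~1]{Ohrysko}. Ohrysko
\cite[Theorem~1.1]{Ohrysko} recently settled the first question. He built a
probability measure $\mu\in M_b(\T)$ with \emph{independent powers}, meaning
that $\mu^{*r}\perp\mu^{*s}$ for $r\ne s$. His measure is a generalized Riesz
product with strictly positive factors, and his theorem gives no information
about its support.

A much stronger property is independence of the support. A set $K\subset\T$
is \emph{independent} if a relation $q_1x_1+\dots+q_rx_r=0$, with distinct
$x_i\in K$ and $q_i\in\Z$, forces all $q_i$ to vanish. Every continuous
probability measure on a compact independent set has independent powers
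\cite{HewittKakutani}. Rudin \cite{Rudin} constructed a Rajchman measure with
independent support, and K\"orner \cite{Korner} obtained such measures with
prescribed subpolynomial decay of the coefficients. We show that this can be
done inside $M_b(\T)$, with partial sums whose norms approach the least
possible value.

By a \emph{rate} we mean a nonincreasing function $\omega:[0,\infty)\to(0,1]$
such that $\liminf_{N\to\infty}\omega(N)\log N>0$. A rate is \emph{slow} if
\[
  \limsup_{N\to\infty}\omega(N)(\log\log N)^a=\infty
  \qquad\text{for every }a>0.
\]
Constant rates are slow, and so is any rate equal to $1/\log\log\log N$ for
large $N$.

\begin{theorem}\label{thm:main}
Let $\omega$ be a slow rate, and let $\eta_n>0$ tend to zero. There is a
probability measure $\mu$ on $\T$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|S_N\mu\|_1\le1+\omega(N)$ for every $N\ge0$;
\item $\supp\mu$ is an independent Cantor set, and the subgroup of $\T$ that
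it generates has Hausdorff dimension zero;
\item $|\widehat\mu(\pm n)|\le n^{-\eta_n}$ for all sufficiently large $n$.
\end{enumerate}
Consequently, every $\mu^{*r}$ has support of Hausdorff dimension zero, and
\begin{equation}\label{eq:strong}
  \delta_x*\mu^{*r}\perp\mu^{*s}\qquad(x\in\T,\ r,s\ge1,\ r\ne s).
\end{equation}
If a rate $\omega$ is not slow, no probability measure satisfies both
\textup{(i)} and \textup{(ii)}.
\end{theorem}

The hypothesis on $\eta_n$ is also sharp: decay of order $n^{-a}$ with a
fixed $a>0$ would put some power of $\mu$ in $L^2$.

The next result determines how far below dimension zero one can go. A
\emph{gauge} is a continuous nondecreasing function $h$ on $[0,\infty)$ that
vanishes exactly at $0$, and $\cH^h$ is the associated Hausdorff measure. Set
\[
  I_r(\omega,h)=\int_0\left(\omega(1/t)\,\frac{\log h(t)}{\log t}\right)^{r}
  \frac{dt}{t\log(1/t)},
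\]
where only convergence or divergence at $t=0$ is of interest.

\begin{theorem}\label{thm:test}
There is an absolute constant $\gamma_*>0$ with the following property. Let
$\omega$ be a rate, and let $h$ be a gauge with $h(t)\ge t^{\gamma_*}$ for
small $t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a probability measure $\mu$ such that
$\|S_N\mu\|_1\le1+\omega(N)$ for all $N$ and
\[
  \cH^h(\supp\mu^{*r})=0\qquad\text{for every $r\ge1$ with }
  I_r(\omega,h)=\infty.
\]
If $\omega$ is slow, its support can be taken to be an independent Cantor set.
\item Suppose that $I_r(\omega,h)<\infty$. If $\mu$ is a probability measure
with $\|S_N\mu\|_1=1+O(\omega(N))$, then $\mu^{*r}$ vanishes on every Borel
set of finite $\cH^h$-measure. If $\omega$ is constant, the same holds for
$|\nu|^{*r}$ whenever $\nu\in M_b(\T)$.
\end{enumerate}
\end{theorem}

For the space $M_b(\T)$ itself, no restriction on the gauge is needed.

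\begin{corollary}\label{cor:gauge}
Let $h$ be any gauge and let $r\ge1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I_r(1,h)=\infty$;
\item $|\nu|^{*r}(E)>0$ for some $\nu\in M_b(\T)$ and some Borel set $E$ with
$\cH^h(E)=0$;
\item $\cH^h(\supp\mu^{*r})=0$ for some probability measure $\mu\in M_b(\T)$
with independent support.
\end{enumerate}
\end{corollary}

For example, for the gauge given near zero by
\begin{equation}\label{eq:ha}
  h_a(t)=t^{(\log\log(1/t))^{-a}},\qquad a>0,
\end{equation}
these conditions hold exactly when $ar\le1$. We also obtain every finite
regularization threshold, a case left aside in \cite{Ohrysko}.

\begin{corollary}\label{cor:threshold}
For every $r\ge1$ and $\varepsilon>0$ there is a probability measure $\mu$
with $\|\mu\|_b\le1+\varepsilon$ such that the supports of
$\mu,\dots,\mu^{*r}$ have Haar measure zero and $\mu^{*(r+1)}\in L^2(\T)$.
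\end{corollary}

Both corollaries are proved in Section~\ref{sec:consequences}. The sharpness
of the rate in Theorem~\ref{thm:main} refers to conclusion (ii), including
its dimension statement. We do not determine the best rate compatible with
independent powers alone.

Several earlier ideas enter the proofs. From the diluted blocks of
\cite{Ohrysko} we take the principle of concentrating only a small fraction
$\theta_k$ of the mass at a time, with $\sum_k\theta_k^r=\infty$. A small
dilution constant there would already give $\|\mu\|_b\le1+\varepsilon$; what is
new here is the control of the support and of the decay, together with the
matching converse. Our random measure is related to the random constructions
of Salem \cite{Salem}, Kahane \cite{Kahane} and Bluhm \cite{Bluhm}, and
randomness was used to exclude integer relations in \cite{Rudin,Korner}. An
antecedent of Theorem~\ref{thm:test}(b) is Belov's bound
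$S_N\mu=O(N^{1-\alpha})$, with an absolute $\alpha>0$, for series whose partial
sums are all nonnegative \cite{Belov}.

Section~\ref{sec:analytic} contains an upper and a lower estimate for partial
sums. Both reflect one mechanism: a portion of mass $\theta$ that looks
$d$-dimensional at scale $1/N$, with $d$ small, contributes about $\theta/d$ to
$\|S_N\mu\|_1$. In Section~\ref{sec:construction} we define a random map from
a Cantor space to $\T$. It compresses prescribed sets $A_k$ to dimension $d_k$
at the scales $2^{-4^k}$, and its partial sums are controlled when $A_k$ has
small measure compared with $d_k$. In Section~\ref{sec:independent} we arrange
that every $r$-tuple of parameters is compressed simultaneously at arbitrarily
small scales. This yields independence and small sumsets.
Section~\ref{sec:sharp} proves the converse.

Throughout, $|x|$ is the distance from $x\in\T$ to $0$, and
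$B(x,t)=\{y:|y-x|\le t\}$. The total variation norm is written $\|\nu\|$. The
letters $C$ and $c$ stand for positive absolute constants, not always the same.
We use the scales and values
\[
  t_k=2^{-4^k},\qquad \omega_k=\omega(1/t_k)\qquad(k\ge0).
\]
Since $\log\log(1/t_k)\asymp k$ for large $k$, and a summable nonincreasing
sequence is $O(1/k)$,
\begin{equation}\label{eq:slow}
  \omega\text{ is slow}\quad\Longleftrightarrow\quad
  \sum_k\omega_k^r=\infty\ \text{ for every }r\ge1.
\end{equation}

\section{Analytic estimates and a covering lemma}\label{sec:analytic}

This section is deterministic. We write $S_N\nu=D_N*\nu$, where
\begin{equation}\label{eq:D}
  D_N(x)=\frac{\sin((2N+1)\pi x)}{\sin\pi x}
        =\sin(2\pi Nx)\cot\pi x+\cos(2\pi Nx).
\end{equation}
Let $\Omega=\{0,1\}^{\mathbb N}$ carry the fair coin-tossing measure
$\lambda$. A \emph{cylinder of generation $g$} is obtained by fixing the first
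$g$ coordinates; it has measure $2^{-g}$.

\begin{lemma}[Upper estimate]\label{lem:upper}
Let $\cP_1,\cP_2,\dots$ be finite Borel partitions of $\Omega$, each refining
the preceding one. Let $\xi_j:\Omega\to\{0,1\}$ be constant on the cells of
$\cP_j$, and put $X=\sum_{j\ge1}\xi_j2^{-j}$. For a Borel set
$V\subset\Omega$, let $\mu_V$ be the image of $\lambda|_V$ under $X$ modulo
one. If $n\ge1$ and $2^n\le N<2^{n+1}$, then
\[
  \|S_N\mu_V\|_1\le C\Bigl(\lambda(V)
   +\sum_{j=1}^n\sum_{J\in\cP_j}|\widehat\mu_{V\cap J}(N)|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\kappa_j(x)=\1_{\{|x|>2^{-j}\}}\cot\pi x$, so that $\kappa_0=0$. By
\eqref{eq:D},
\[
  |D_N(x)-\sin(2\pi Nx)\kappa_n(x)|\le1+2N\1_{\{|x|\le2^{-n}\}},
\]
and the right-hand side has integral at most $9$. Hence
\begin{equation}\label{eq:demod}
  \|S_N\mu_V\|_1\le9\lambda(V)
  +\Bigl\|\int_V\e(-NX(u))\,\kappa_n(\cdot-X(u))\,d\lambda(u)\Bigr\|_1.
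\end{equation}
With $X_j=\sum_{i\le j}\xi_i2^{-i}$, we have
\[
  \kappa_n(x-X)=\bigl[\kappa_n(x-X)-\kappa_n(x-X_n)\bigr]
  +\sum_{j=1}^n\bigl[\kappa_j(x-X_j)-\kappa_{j-1}(x-X_{j-1})\bigr].
\]
Now $\|\kappa_j-\kappa_{j-1}\|_1\le C$. Also, $\kappa_j$ has total variation at
most $C2^j$, so $\|\kappa_j(\cdot-y)-\kappa_j\|_1\le C$ for $|y|\le2^{-j}$.
Each bracket therefore has $L^1$ norm at most $C$ as a function of $x$.
The first bracket contributes at most $C\lambda(V)$ to \eqref{eq:demod}. The
$j$th bracket in the sum depends only on the cell of $\cP_j$ containing $u$,
so it contributes at most $C\sum_{J\in\cP_j}|\widehat\mu_{V\cap J}(N)|$.
\end{proof}

For the lower estimate we need Kolmogorov's weak-type inequality
\cite[Chapter~VII]{Zygmund} in the form
\begin{equation}\label{eq:weak}
  m\{|S_N\nu|>s\}\le C\|\nu\|/s\qquad(\nu\in M(\T),\ N\ge0,\ s>0).
\end{equation}
The case of measures follows from that of functions by convolution with a
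de la Vall\'ee Poussin kernel. For $\nu\in M(\T)$ with $\|\nu\|=1$, define
\[
  a_j(x)=|\nu|\bigl(B(x,2^{-j})\bigr),\qquad
  \cE_N(\nu)=\begin{cases}\|S_N\nu\|_1-1&\text{if }\nu\ge0,\\
                          \|S_N\nu\|_1&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Near-atoms]\label{lem:lower}
There are absolute constants $b\in\mathbb N$ and $\tau_0\in(0,1/b)$ with the
following property. Let $\|\nu\|=1$, $0<\tau\le\tau_0$ and $j\ge1/\tau$. Let
$T$ be the set of points $x$ at which
\begin{align}
  |\nu(B(x,2^{-j}))|&\ge\tfrac12a_j(x),\label{eq:phase}\\
  a_{j-i}(x)&\le2^{\tau i}a_j(x)\qquad(0\le i\le j).\label{eq:growth}
\end{align}
Then $|\nu|(T)\le C\tau\,\cE_N(\nu)$, where $N=2^{j-b}$.
\end{lemma}

\begin{proof}
A large integer $b$ and a small $\beta\in(0,1/4]$ will be fixed below,
independently of each other. Set $\tau_0=\beta/(2b+4)$, $\rho=2^{-j}$ and
$\ell=\lfloor\beta/\tau\rfloor$. Then $2b+4\le\ell\le j/4$. Let
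$\Psi=\max\{-S_N\nu,0\}$ if $\nu\ge0$, and $\Psi=|S_N\nu|$ otherwise. In both
cases $\|\Psi\|_1\le\cE_N(\nu)$.

Consider a point of $T$, which we translate to $0$, and put $a=a_j(0)$. By
\eqref{eq:growth}, $a>0$. Choose a unimodular $\zeta$ with
$\zeta\nu(B(0,\rho))\ge a/2$; thus $\zeta=1$ if $\nu\ge0$. Fix an integer $i$
with $b+2\le i\le\ell$, and let $t=2^i\rho$. Then $Nt\ge4$ and $t\le1/8$, and
\eqref{eq:growth} gives
\begin{equation}\label{eq:annulus}
  |\nu|\{z:\rho<|z|\le2^lt\}\le\bigl(2^{\beta(1+l)}-1\bigr)a
  \qquad(l=0,1,2,\dots).
\end{equation}
Write $\nu=\nu_0+\nu_1+\nu_2$, the three terms being the restrictions of
$\nu$ to $\{|z|\le\rho\}$, $\{\rho<|z|\le4t\}$ and $\{|z|>4t\}$.

The function $\sin((2N+1)\pi s)$ has period less than $t/4$. It is therefore
at most $-1/2$ on a set $E\subset(t,2t)$ with $m(E)\ge t/4$, and on this set
$D_N\le-1/(4\pi t)$. Since $|D_N'|\le CN/t$ on $[t/2,3t]$ and $N\rho=2^{-b}$,
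\[
  \operatorname{Re}\zeta S_N\nu_0(s)
  \le-\frac a{8\pi t}+C2^{-b}\frac at\le-\frac a{30t}\qquad(s\in E),
\]
provided $b$ is large enough.

By \eqref{eq:annulus}, $\|\nu_1\|\le3\beta a$. For small $\beta$,
\eqref{eq:weak} then shows that $|S_N\nu_1|\le a/(100t)$ outside a set of
measure at most $t/8$.

If $s\in(t,2t)$ and $2^{l-1}t<|z|\le2^lt$ with $l\ge3$, then
$|s-z|\ge2^{l-2}t$, and hence $|D_N(s-z)|\le2^{1-l}/t$. Thus, again for small
$\beta$,
\[
  |S_N\nu_2(s)|\le\frac at\sum_{l\ge3}2^{1-l}\bigl(2^{\beta(1+l)}-1\bigr)
  \le\frac a{100t}.
\]

Together, these estimates give $\Psi\ge a/(75t)$ on a subset of $(t,2t)$ of
measure at least $t/8$. The intervals $(t,2t)$ for different $i$ are disjoint,
and there are $\ell-b-1\ge\beta/(4\tau)$ of them. With $R=2^{\ell+1}\rho$, we
conclude that
\[
  \int_{B(x,R)}\Psi\,dm\ge\frac c\tau\,a_j(x)\qquad(x\in T).
\]
Take a maximal set of points $x_q\in T$ with mutual distances greater than
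$2R$. The arcs $B(x_q,R)$ are disjoint and the arcs $B(x_q,2R)$ cover $T$.
Moreover, $|\nu|(B(x_q,2R))\le2a_j(x_q)$ by \eqref{eq:annulus} with $i=\ell$
and $l=2$. Therefore $|\nu|(T)\le2\sum_qa_j(x_q)\le C\tau\|\Psi\|_1$.
\end{proof}

The last lemma will select the portions of mass to be compressed. Its proof
is the greedy packing argument familiar from Kraft's inequality.

\begin{lemma}[Covering all tuples]\label{lem:cover}
Let $r,k_1\ge1$, and let $\theta_k\in[0,1]$, $k\ge k_1$, satisfy
$\sum_k\theta_k^r=\infty$. There are a finite set $F$ of integers $k\ge k_1$
and sets $A_k\subset\Omega$, $k\in F$, such that $A_k$ is a union of cylinders
of generation $k$ and
\[
  \theta_k\ge k^{-2},\quad\lambda(A_k)\le\theta_k\quad(k\in F),\qquad
  \bigcup_{k\in F}A_k^r=\Omega^r.
\]
\end{lemma}

\begin{proof}
Keep only the indices with $\theta_k\ge k^{-2}$ and $2^k\ge rk^2$; the series
still diverges. Let $g_k$ be the least integer with $2^{-g_k}\le\theta_k/r$.
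Then $0\le g_k\le k$ and $2^{-g_k}>\theta_k/(2r)$. Choose finitely many indices
with $\sum2^{-rg_k}\ge1$, and go through them in order of nondecreasing $g_k$.
At each step, remove from $\Omega^r$ a product of $r$ cylinders of generation
$g_k$ that is disjoint from those already removed. This is possible as long as
anything remains, because the remainder is a union of such products. By
comparison of measures, the process exhausts $\Omega^r$. Let $F$ be the set of
indices used, and let $A_k$ be the union of the $r$ factors of the product
removed at index $k$.
\end{proof}

\section{Construction of the measure}\label{sec:construction}

All our measures come from one random construction. Its input, which we call
a \emph{scheme}, consists of an infinite set $\Lambda$ of integers $k\ge16$
and, for each $k\in\Lambda$, an exponent $d_k\in[k^{-2},1]$ and a set
$A_k\subset\Omega$. We require that $A_k$ be a union of cylinders of generation
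$k$, and that each point of $\Omega$ lie in infinitely many $A_k$.

For $u\in\Omega$ and $j\ge1$, define
\begin{equation}\label{eq:alpha}
  \alpha_j(u)=\min\{2^kd_k:k\in\Lambda,\ 4^k\ge j,\ u\in A_k\},\qquad
  g_j(u)=\bigl\lceil\alpha_j(u)\sqrt j\,\bigr\rceil.
\end{equation}
The minimum exists because
\begin{equation}\label{eq:large}
  2^kd_k\ge2^{k/2}\ge k\qquad(k\in\Lambda).
\end{equation}
Let $J_j(u)$ be the cylinder of generation $g_j(u)$ that contains $u$, and put
\[
  \cP_j=\{J_j(u):u\in\Omega\},\qquad\Delta_j=\max_{J\in\cP_j}\lambda(J).
\]

\begin{lemma}[The partitions]\label{lem:partitions}
Each $\cP_j$ is a finite partition of $\Omega$, the function $\alpha_j$ is
constant on its cells, and $\cP_{j+1}$ refines $\cP_j$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta_j\le2^{-\min\Lambda}$ and $\Delta_j\le2^{-j^{3/4}}$;
\item for $k\in\Lambda$, at most $2t_k^{-d_k}$ cells of $\cP_{4^k}$ meet $A_k$;
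\item if $p\le j\le i\le n$, then
$g_i(u)-g_j(u)\ge\alpha_p(u)(i-j)/(2\sqrt n)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ attain the minimum defining $\alpha_j(u)$. By \eqref{eq:large},
$g_j(u)\ge k$, so $J_j(u)\subset A_k$. Hence $\alpha_j(v)\le\alpha_j(u)$ for
$v\in J_j(u)$. This implies $u\in J_j(v)$, and exchanging the two points gives
$\alpha_j(v)=\alpha_j(u)$ and $J_j(v)=J_j(u)$. Thus $\cP_j$ is a partition,
finite by compactness. The partitions refine one another because $\alpha_j(u)$
is nondecreasing in $j$.

Part (a) follows from \eqref{eq:large}, since $2^{k/2}\ge j^{1/4}$ when
$4^k\ge j$. For $u\in A_k$ we have $g_{4^k}(u)\le4^kd_k+1$, so each cell
counted in (b) has measure at least $t_k^{d_k}/2$. Finally, monotonicity gives
$g_i(u)-g_j(u)\ge\alpha_p(u)(\sqrt i-\sqrt j)-1$, which implies (c).
\end{proof}

Let $\xi_{j,J}$, for $j\ge1$ and $J\in\cP_j$, be independent random bits, each
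equal to $0$ or $1$ with probability $1/2$. Define
\[
  X(u)=\sum_{j\ge1}\xi_{j,J_j(u)}2^{-j},
\]
and let $X_j(u)$ be the sum of the first $j$ terms. The map $X$ is continuous.
Let $\mu$ be the image of $\lambda$ under $X$ modulo one; its support is
$K=X(\Omega)\bmod1$. We keep the notation $\mu_V$ of Lemma~\ref{lem:upper}.

Let $\cF_j$ be the $\sigma$-field generated by the bits $\xi_{i,J}$ with
$i\le j$. Each $X(u)$ is uniformly distributed on $[0,1]$, and the restrictions
of $X$ to distinct cells of $\cP_1$ are independent. Conditionally on $\cF_j$,
each $X(u)$ is uniform on $[X_j(u),X_j(u)+2^{-j}]$, and the restrictions of $X$
to distinct cells of $\cP_j$ are independent.

We shall use Azuma's inequality \cite{Azuma,McDiarmid}. If the increments of a
real martingale are bounded by constants $c_1,c_2,\dots$ with
$\sum_ic_i^2<\infty$, then its limit differs from its initial value by more
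than $s$ with probability at most
\begin{equation}\label{eq:Azuma}
  2\exp\Bigl(-\frac{s^2}{2\sum_ic_i^2}\Bigr).
\end{equation}
In particular, this bounds the deviation from its mean of a function of
independent variables that changes by at most $c_i$ when the $i$th variable is
changed.

\begin{proposition}[Partial sums]\label{prop:sums}
There is an absolute constant $c_0\in(0,1)$, and for each rate $\omega$ an
integer $k_0$, with the following property. If a scheme satisfies
\begin{equation}\label{eq:budget}
  \min\Lambda\ge k_0,\qquad
  \lambda(A_k)\le c_0\,\omega_{k+2}\,d_k\quad(k\in\Lambda),
\end{equation}
then, with probability at least $1/2$, we have $\|S_N\mu\|_1\le1+\omega(N)$ for
all $N\ge0$.
\end{proposition}

\begin{proof}
Let $2^n\le N<2^{n+1}$ with $n\ge2$. Put $p=\lceil n/4\rceil$, and write $\E_p$
for conditional expectation given $\cF_p$. Call $J\in\cP_p$ \emph{thin} if
$\alpha_p\le4\sqrt n$ on $J$. Let $U$ be the union of the thin cells and
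$V=\Omega\setminus U$.

\smallskip\noindent\emph{Step 1: the cells that are not thin.}
The measure $\E_p\mu_V$ has a density $f$ that is a sum of uniform
distributions on arcs of length $2^{-p}$, with nonnegative weights of total at
most one. Hence $|\widehat f(l)|\le2^p/|l|$ for $l\ne0$, and
\[
  \|S_Nf\|_1\le1+\|f-S_Nf\|_2\le1+C2^pN^{-1/2}\le1+CN^{-1/4}.
\]
A cell $J\subset V$ has $\lambda(J)\le2^{-4\sqrt{np}}\le4^{-n}$. By conditional
independence and Parseval's identity,
\[
  \E_p\|S_N\mu_V-S_Nf\|_2^2\le(2N+1)\sum_{J\subset V}\lambda(J)^2
  \le(2N+1)4^{-n}\le C/N.
\]
Consequently
\begin{equation}\label{eq:V}
  \E_p\|S_N\mu_V\|_1\le1+CN^{-1/4}.
\end{equation}

\noindent\emph{Step 2: the thin cells.}
Let $J$ be thin, let $\alpha$ be the value of $\alpha_p$ on $J$, and put
$\sigma=\alpha/(4\sqrt n)\le1$. Consider a cell $J'\in\cP_j$ contained in $J$,
where $p\le j\le n$. For distinct $u,v\in J'$, let $i\ge j$ be the last index
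with $J_i(u)=J_i(v)$. Then $X(v)-X(u)$ is a difference of two independent
variables that are uniform on $[0,2^{-i}]$ and independent of $\cF_p$. Thus
\[
  0\le\E_p\,\e\bigl(N(X(v)-X(u))\bigr)
  =\Bigl|\int_0^1\e(N2^{-i}t)\,dt\Bigr|^2\le4^{\min\{i,n\}-n}.
\]
For $j\le i\le n$, Lemma~\ref{lem:partitions}(c) shows that every cell of
$\cP_i$ inside $J'$ has measure at most $2^{1-\sigma(i-j)}\lambda(J')$. So the
pairs $(u,v)\in J'\times J'$ that share a cell of $\cP_i$ have measure at most
$2^{1-\sigma(i-j)}\lambda(J')^2$. Integrating over $u$ and $v$, and using
$\sigma\le1$, we obtain
\[
  \E_p|\widehat\mu_{J'}(N)|^2
  \le\lambda(J')^2\sum_{i=j}^n4^{i-n}\,2^{1-\sigma(i-j)}
  \le4\lambda(J')^2\,2^{-\sigma(n-j)}.
\]

Now apply Lemma~\ref{lem:upper} to the set $J$. A level $j\in[p,n]$ contributes
at most $2\lambda(J)2^{-\sigma(n-j)/2}$ in conditional expectation. A level
$j<p$ contributes the single term $|\widehat\mu_J(N)|$, exactly as level $p$
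does. Since $p\le n-p$,
\[
  \E_p\|S_N\mu_J\|_1
  \le C\lambda(J)\Bigl((n-p)2^{-\sigma(n-p)/2}+\sum_{l\ge0}2^{-\sigma l/2}\Bigr)
  \le\frac{C\lambda(J)}\sigma.
\]
We sum this over the thin cells. By \eqref{eq:alpha} and \eqref{eq:budget},
\[
  \E_p\|S_N\mu_U\|_1\le C\sqrt n\int_\Omega\frac{d\lambda}{\alpha_p}
  \le C\sqrt n\sum_{\substack{k\in\Lambda\\4^k\ge p}}\frac{\lambda(A_k)}{2^kd_k}
  \le Cc_0\sqrt n\sum_{4^k\ge p}\omega_{k+2}2^{-k}.
\]
If $4^k\ge p$, then $1/t_{k+2}\ge2^{4n}\ge N$, so $\omega_{k+2}\le\omega(N)$.
Also $\sum_{4^k\ge p}2^{-k}\le4/\sqrt n$. A small absolute $c_0$ therefore
gives
\begin{equation}\label{eq:U}
  \E_p\|S_N\mu_U\|_1\le\tfrac12\omega(N).
\end{equation}

\noindent\emph{Step 3: all large $N$.}
Given $\cF_p$, the remaining bits fall into independent groups, one for each
$J\in\cP_p$. Changing the group attached to $J$ changes $\|S_N\mu\|_1$ by at
most $2\lambda(J)\|D_N\|_1\le Cn\lambda(J)$. The squares of these bounds add up
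to at most $Cn^22^{-p^{3/4}}$, by Lemma~\ref{lem:partitions}(a). Apply
\eqref{eq:Azuma} with $s=n^{-2}$. Together with \eqref{eq:V} and \eqref{eq:U},
it shows that, once $N$ exceeds an absolute constant,
\[
  \|S_N\mu\|_1\le1+CN^{-1/4}+n^{-2}+\tfrac12\omega(N)
\]
except with probability $N^{-2}$. Since $\liminf\omega(N)\log N>0$, there is
$N_0$, depending only on $\omega$, such that the required bound holds for all
$N\ge N_0$ with probability at least $3/4$.

\smallskip\noindent\emph{Step 4: small $N$.}
For $l\ne0$, the variables $\widehat\mu_J(l)$, $J\in\cP_1$, are independent and
have mean zero. Hence
\[
  \E\|S_{N_0}\mu-1\|_2^2\le2N_0\Delta_1\le2N_02^{-k_0}.
\]
If $k_0$ is large enough, then $\|S_{N_0}\mu-1\|_2\le\omega(N_0)$ with
probability at least $3/4$. On this event,
$\|S_N\mu\|_1\le1+\|S_N\mu-1\|_2\le1+\omega(N)$ for every $N\le N_0$.
\end{proof}

The decay of the coefficients depends only on the numbers $\Delta_j$. Put
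\begin{equation}\label{eq:v}
  v_n=\sum_{j\ge1}4^{-|j-n|}\Delta_j
  \le C\bigl(2^{-n}+\Delta_{\lceil n/2\rceil}\bigr).
\end{equation}

\begin{lemma}[Fourier decay]\label{lem:decay}
For any scheme, almost surely $|\widehat\mu(\pm N)|\le C\sqrt{nv_n}$ for all
sufficiently large $N$, where $2^n\le N<2^{n+1}$.
\end{lemma}

\begin{proof}
Reveal the bits one at a time, level by level. The conditional expectations of
$\widehat\mu(N)$ form a martingale that starts at $0$ and converges to
$\widehat\mu(N)$. Revealing $\xi_{j,J}$ affects only the contribution of $J$,
which becomes
\[
  \lambda(J)\,\e(-NX_j|_J)\,\phi_j,\qquad\phi_j=\int_0^1\e(-N2^{-j}t)\,dt.
\]
Its two possible values differ by
\[
  \lambda(J)\,|\phi_j|\,|\e(N2^{-j})-1|
  \le C\lambda(J)\min\{2^j/N,N2^{-j}\}\le C\lambda(J)2^{-|j-n|}.
\]
The squares of these bounds add up to at most $Cv_n$. By \eqref{eq:Azuma},
applied to the real and imaginary parts, the stated inequality with a large $C$
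fails with probability at most $N^{-2}$. The Borel--Cantelli lemma completes
the proof.
\end{proof}

\section{Independent supports and small sumsets}\label{sec:independent}

We now prove the existence statements of Theorems~\ref{thm:main}
and~\ref{thm:test}. A \emph{stage of order $r$} in a scheme is a finite set
$F\subset\Lambda$ with $\bigcup_{k\in F}A_k^r=\Omega^r$. Stages are
\emph{arbitrarily late} if $\min F$ can be arbitrarily large. For $q\in\Z$ we
write $qK=\{qx:x\in K\}$.

\begin{lemma}[Sumsets]\label{lem:sumsets}
Let $F$ be a stage of order $r$, and let $q_1,\dots,q_r\in\Z$ with
$Q=\sum_i|q_i|\ge1$. Then $q_1K+\dots+q_rK$ has a cover consisting, for each
$k\in F$, of at most $2^rQ\,t_k^{-rd_k}$ arcs of length $t_k$.
\end{lemma}

\begin{proof}
Every point of $\Omega^r$ lies in a product of $r$ cells of $\cP_{4^k}$ meeting
$A_k$, for some $k\in F$. By Lemma~\ref{lem:partitions}(b), there are at most
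$2^rt_k^{-rd_k}$ such products for each $k$. On each cell $X$ varies by at most
$t_k$, so on each product $\sum_iq_iX(u_i)$ varies by at most $Qt_k$.
\end{proof}

\begin{proposition}[Independence]\label{prop:independent}
Suppose that, for every $r$, the scheme has arbitrarily late stages of order
$r$ on which $d_k\le1/(2r)$. Then, almost surely, $K$ is an independent Cantor
set and \eqref{eq:strong} holds.
\end{proposition}

\begin{proof}
Fix $j\ge1$ and nonzero integers $q_1,\dots,q_r$, and put $Q=\sum_i|q_i|$.
Consider the event that $\sum_iq_iX(u_i)\in\Z$ for some points $u_1,\dots,u_r$
lying in distinct cells of $\cP_j$.

Take a stage $F$ as in the hypothesis with $4^{\min F}\ge j$. For $k\in F$, fix
a representative in each cell of $\cP_{4^k}$ that meets $A_k$. If the event
occurs, then for some $k\in F$ there are representatives $v_1,\dots,v_r$, in
distinct cells of $\cP_j$, such that $\sum_iq_iX(v_i)$ is within $Qt_k$ of an
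integer. Given $\cF_j$ and $X(v_2),\dots,X(v_r)$, the variable $X(v_1)$ has
density at most $2^j$. Multiplication by $q_1$ preserves $m$, so for a fixed
tuple this happens with probability at most $2^{j+1}Qt_k$. The event therefore
has probability at most
\[
  \sum_{k\in F}2^rt_k^{-rd_k}\,2^{j+1}Qt_k
  \le2^{r+j+1}Q\sum_{k\ge\min F}t_k^{1/2}.
\]
Letting $\min F\to\infty$ shows that it is a null event.

There are countably many such events, and any finitely many distinct points of
$\Omega$ are separated by some $\cP_j$. So, almost surely, no nontrivial
integer relation holds modulo one among the values of $X$ at distinct points.
In particular $X$ is injective modulo one. Hence $K$ is an independent Cantor
set and $\mu$ has no atoms.

The deduction of \eqref{eq:strong} is the classical one; compare
\cite{HewittKakutani}. By translation we may assume $r<s$. The measure
$\delta_x*\mu^{*r}$ is carried by the set $E$ of all sums $x+y_1+\dots+y_r$
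with $y_i\in K$. If $x$ lies outside the group generated by $K$, then
$\mu^{*s}(E)=0$. Otherwise $x$ is an integer combination of a finite set
$Y\subset K$. For $\mu^{\otimes s}$-almost every $(x_1,\dots,x_s)$, the $x_i$
are distinct points of $K\setminus Y$. In an equation
$x_1+\dots+x_s=x+y_1+\dots+y_r$, some $x_i$ would differ from all of
$y_1,\dots,y_r$ and could not cancel. This contradicts independence, so again
$\mu^{*s}(E)=0$.
\end{proof}

It remains to assemble suitable schemes. Fix a rate $\omega$. A
\emph{requirement} is a pair $(r,(d_k))$, where $r\ge1$, the numbers $d_k$ lie
in $(0,1]$ for large $k$, and
\begin{equation}\label{eq:requirement}
  \sum_k(\omega_{k+2}d_k)^r=\infty.
\end{equation}
Given a nonempty countable family of requirements, list them so that each one
occurs infinitely often. Apply Lemma~\ref{lem:cover} to each entry in turn,
with $\theta_k=c_0\omega_{k+2}d_k$, using only indices beyond $16$, beyond
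$k_0$, and beyond those already used. At each selected index,
$d_k\ge\theta_k\ge k^{-2}$. We obtain a scheme that satisfies \eqref{eq:budget}
and has, for each requirement, arbitrarily late stages of the given order with
the given exponents. We say that this scheme \emph{realizes} the family.

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:main}]
For $k\ge1$, set
\[
  \varepsilon_k=\max\Bigl\{\frac1{\log(k+2)},\
     8\sup_{N\ge1/t_{k-1}}\eta_N\Bigr\},\qquad
  d_k=\max_{1\le i\le k}2^{i-k}\varepsilon_i.
\]
Then $d_k\ge\varepsilon_k$, $d_k\to0$, and $2^kd_k$ is nondecreasing. Condition
\eqref{eq:requirement} holds for every $r$. Indeed, if it failed, the
nonincreasing sequence $\omega_{k+2}/\log(k+2)$ would be $O(k^{-1/r})$. This
would give $\sum_k\omega_k^{2r}<\infty$, contrary to \eqref{eq:slow}.

Take a scheme realizing the requirements $(r,(d_k))$, $r\ge1$. With positive
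probability, the conclusions of Proposition~\ref{prop:sums},
Lemma~\ref{lem:decay} and Proposition~\ref{prop:independent} all hold. Fix such
an outcome. This gives (i), independence of the Cantor set $K$, and
\eqref{eq:strong}.

For every $a>0$ and $r\ge1$, the series $\sum_kt_k^{a-rd_k}$ converges. By
Lemma~\ref{lem:sumsets}, each set $q_1K+\dots+q_rK$ has Hausdorff dimension
zero. The group generated by $K$ is a countable union of such sets, which
proves (ii).

For (iii), let $2^n\le N<2^{n+1}$ with $n$ large. Put $p=\lceil n/2\rceil$, and
let $k$ be the least integer with $4^k\ge p$. Then
$\alpha_p\ge2^kd_k\ge d_k\sqrt p$, so $\Delta_p\le2^{-d_kn/2}$. By \eqref{eq:v}
and Lemma~\ref{lem:decay},
\[
  |\widehat\mu(\pm N)|\le C\sqrt n\,2^{-d_kn/4}\le N^{-d_k/8},
\]
where the last inequality uses $d_k\ge1/\log(k+2)$. Finally $4^{k-1}<p\le n$,
so $N\ge1/t_{k-1}$ and $d_k\ge8\eta_N$.
\end{proof}

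To treat general gauges, we express $I_r$ as a series. Define $\gamma_k$ by
$h(t_k)=t_k^{\gamma_k}$; it is positive for large $k$. For large $k$ and
$t_{k+1}\le t\le t_k$, monotonicity gives
\begin{equation}\label{eq:gamma}
  \frac{\gamma_k}4\le\frac{\log h(t)}{\log t}\le4\gamma_{k+1},\qquad
  \omega_{k+1}\le\omega(1/t)\le\omega_k.
\end{equation}
This interval has mass $\log4$ with respect to $dt/(t\log(1/t))$. Moreover,
$\sum_k|\omega_k^r-\omega_{k+l}^r|<\infty$ for each fixed $l$, by telescoping.
Hence, if $(\gamma_k)$ is bounded or $\omega$ is constant, then for each fixed
$l\in\Z$,
\begin{equation}\label{eq:series}
  I_r(\omega,h)=\infty\quad\Longleftrightarrow\quad
  \sum_k(\omega_{k+l}\gamma_k)^r=\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(a)}]
Here we use only that $\gamma_*\le1$, so that $\gamma_k\le1$ for large $k$. For
each $r$ with $I_r(\omega,h)=\infty$, take the requirement of order $r$ with
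$d_k=\gamma_k/(2r)$; it satisfies \eqref{eq:requirement} by \eqref{eq:series}.
If $\omega$ is slow, add for every $r\ge1$ the requirement of order $r$ with
$d_k=1/(2r)$. If the resulting family is empty, $\mu=m$ will do. Otherwise take
a scheme realizing it. Choose an outcome satisfying the conclusion of
Proposition~\ref{prop:sums} and, if $\omega$ is slow, that of
Proposition~\ref{prop:independent}.

Let $I_r(\omega,h)=\infty$, and let $F$ be a stage of order $r$ with
$d_k=\gamma_k/(2r)$. Then
\[
  \sum_{k\in F}t_k^{-rd_k}h(t_k)=\sum_{k\in F}t_k^{rd_k}
  \le\sum_{k\ge\min F}2^{-4^k/k^2},
\]
which tends to zero as $\min F\to\infty$. Since $\supp\mu^{*r}$ is the sum of
$r$ copies of $K$, Lemma~\ref{lem:sumsets} gives $\cH^h(\supp\mu^{*r})=0$.
\end{proof}

\section{Sharpness of the integral test}\label{sec:sharp}

Condition \eqref{eq:budget} allowed a mass of order $\omega_{k+2}d_k$ to be
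compressed to dimension $d_k$. We first show that a restriction of the same
form holds for every measure. The notation is that of Lemma~\ref{lem:lower}.

\begin{proposition}[Heavy points]\label{prop:heavy}
Let $\|\nu\|=1$, and let $G$ be a Borel set on which \eqref{eq:phase} holds for
all $j\ge j_0$. If $L\ge2j_0$ is an integer and $1\le g\le\tau_0L/4$, then
\[
  |\nu|\{x\in G:a_L(x)\ge2^{-g}\}
  \le C\,\frac gL\,\max_{L/2<j\le L}\cE_{2^{j-b}}(\nu).
\]
\end{proposition}

\begin{proof}
Denote the set on the left by $H$, and put $\tau=4g/L$. For $x\in H$, call
$j\in\{1,\dots,L\}$ \emph{bad} if \eqref{eq:growth} fails at $x$. We count the
bad indices as in F.~Riesz's rising sun lemma. Take the largest bad $j$ and an
$i$ with $a_{j-i}(x)>2^{\tau i}a_j(x)$. Select the interval $(j-i,j]$, and
repeat with the bad indices not exceeding $j-i$. The selected intervals are
disjoint and contain all bad indices. Since $a_j(x)$ is nonincreasing in $j$,
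their total length $\Sigma$ satisfies
\[
  2^{\tau\Sigma}\le a_0(x)/a_L(x)\le2^g.
\]
So at most $g/\tau=L/4$ indices are bad.

Let $T_j$ be the set in Lemma~\ref{lem:lower} for this $\tau$ and the index
$j$. The lemma applies for $j>L/2$, because $1/\tau\le L/4$. We have shown that
each $x\in H$ lies in at least $L/4$ of the sets $T_j$ with $L/2<j\le L$.
Therefore
\[
  \frac L4|\nu|(H)\le\sum_{L/2<j\le L}|\nu|(T_j)
  \le CL\tau\max_{L/2<j\le L}\cE_{2^{j-b}}(\nu).\qedhere
\]
\end{proof}

A sum of $r$ independent variables can be concentrated at a given scale only
if all $r$ of them are heavy at that scale. This is the source of the exponent
in the test.

\begin{proof}[Proof of Theorem~\ref{thm:test}\textup{(b)}]
Put $\gamma_*=\tau_0/20$. After normalization, both cases of the statement
concern a measure $\nu$ with $\|\nu\|=1$ and $\cE_N(\nu)=O(\omega(N))$.

Let $\varepsilon>0$. By the differentiation theorem for Radon measures
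\cite[Chapter~2]{Mattila}, the ratio $\nu(B(x,t))/|\nu|(B(x,t))$ has a
unimodular limit as $t\to0$ for $|\nu|$-almost every $x$. We can therefore
choose $G$ and $j_0$ as in Proposition~\ref{prop:heavy} with
$|\nu|(G)^r>1-\varepsilon$. Define
\[
  H_k=\{x\in G:|\nu|(B(x,t_k))\ge2^{-k}h(t_{k+1})\}.
\]
This is the set of Proposition~\ref{prop:heavy} with $L=4^k$ and
$g=4^{k+1}\gamma_{k+1}+k$. For large $k$ we have
$0<\gamma_{k+1}\le\gamma_*$, so $1\le g\le\tau_0L/4$. Also, for large $k$,
$2^{j-b}\ge1/t_{k-1}$ whenever $j>L/2$. Hence
\[
  |\nu|(H_k)=O\bigl(\omega_{k-1}\gamma_{k+1}+k4^{-k}\bigr),
\]
and $\sum_k|\nu|(H_k)^r<\infty$ by \eqref{eq:series}. Choose $k_1$ so large that
\[
  W=G^r\setminus\bigcup_{k\ge k_1}H_k^r
\]
has $|\nu|^{\otimes r}$-measure greater than $1-\varepsilon$. Let $\vartheta$ be
the image of $|\nu|^{\otimes r}|_W$ under addition.

Let $I$ be an arc with $t_{k+1}<m(I)\le t_k$, where $k\ge k_1$. A translate of
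$I$ that contains a point $x\in G\setminus H_k$ lies in $B(x,t_k)$. Thus every
translate of $I$ meets $G\setminus H_k$ in a set of $|\nu|$-measure at most
$2^{-k}h(m(I))$. Each point of $W$ has a coordinate in $G\setminus H_k$.
Integrating first in that coordinate gives
\[
  \vartheta(I)\le r2^{-k}h(m(I)).
\]
It follows that $\vartheta(E)\le r2^{-k}\cH^h(E)$ for every Borel set $E$ and
every $k\ge k_1$. If $\cH^h(E)<\infty$, then $\vartheta(E)=0$, and so
$|\nu|^{*r}(E)\le\varepsilon$. Since $\varepsilon$ was arbitrary,
$|\nu|^{*r}(E)=0$.
\end{proof}

Suppose finally that the rate $\omega$ is not slow. By \eqref{eq:slow} and
\eqref{eq:series}, $I_r(\omega,t^{\gamma_*})<\infty$ for some $r$. If $\mu$
satisfies Theorem~\ref{thm:main}(i), then $\mu^{*r}$ vanishes on all Borel sets
of dimension less than $\gamma_*$. The group generated by $\supp\mu$ therefore
has dimension at least $\gamma_*$. This completes the proof of
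Theorem~\ref{thm:main}.

\section{Consequences for the space $M_b(\T)$}\label{sec:consequences}

The algebraic and spectral results of \cite[Section~5]{Ohrysko} use only that
the measure is a probability measure in $M_b(\T)$ with independent powers, so
they apply to the measure of Theorem~\ref{thm:main}. We turn to the
consequences that depend on the size of the support.

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
By \eqref{eq:series}, condition (a) means that $\sum_k\gamma_k^r=\infty$. In
that case $\sum_k\min\{\gamma_k,\gamma_*\}^r=\infty$ as well. Apply
Theorem~\ref{thm:test}(a) with $\omega=1$ to the larger gauge
$\max\{h(t),t^{\gamma_*}\}$. This gives (c), which clearly implies (b). If (a)
fails, then $\gamma_k\to0$, so $h(t)\ge t^{\gamma_*}$ for small $t$ by
\eqref{eq:gamma}. Theorem~\ref{thm:test}(b) then excludes (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
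Let $\omega=\min\{\varepsilon,1\}$, and choose $d$ with $1/(r+1)<d<1/r$. Take a
scheme realizing the single requirement of order $r$ with $d_k=d$. By
\eqref{eq:alpha}, $\Delta_j\le2^{-dj}$, so $v_n\le C2^{-dn}$.
Proposition~\ref{prop:sums} and Lemma~\ref{lem:decay} give an outcome with
\[
  \|\mu\|_b\le1+\varepsilon,\qquad
  \widehat\mu(\pm N)=O\bigl(N^{-d/2}\sqrt{\log N}\bigr).
\]
Since $(r+1)d>1$, the coefficients of $\mu^{*(r+1)}$ are square summable. Since
$rd<1$, Lemma~\ref{lem:sumsets} gives $m(\supp\mu^{*r})=0$. The support of each
lower power lies in a translate of this set.
\end{proof}

The integral test also shows that Helson's inclusion is far from an equality.

\begin{corollary}\label{cor:notdense}
There is a Rajchman probability measure that is singular with respect to every
member of $M_b(\T)$. In particular, $M_b(\T)$ is not norm dense in $M_0(\T)$.
\end{corollary}

\begin{proof}
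Use the scheme with $A_k=\Omega$ and $d_k=k^{-2}$ for all $k\ge16$. By
Lemma~\ref{lem:partitions}(a), \eqref{eq:v} and Lemma~\ref{lem:decay}, the
measure $\mu$ is almost surely Rajchman. For the gauge $h=h_{3/2}$ of
\eqref{eq:ha} we have $\gamma_k\asymp k^{-3/2}$, so $t_k^{-d_k}h(t_k)\to0$.
Each singleton $\{k\}$ is a stage, and Lemma~\ref{lem:sumsets} gives
$\cH^h(K)=0$. But $I_1(1,h)<\infty$, so $|\nu|(K)=0$ for all $\nu\in M_b(\T)$
by Corollary~\ref{cor:gauge}.
\end{proof}

\begin{remark}[Other dimensions]
Hausdorff dimension cannot be replaced by packing or box dimension in
Theorem~\ref{thm:main}. Let $\nu\in M_b(\T)$ with $\|\nu\|=1$, and let $E$ be a
closed set of lower box dimension less than $\varepsilon\le\tau_0/8$. For
arbitrarily large $L$, it is covered by $2^{\varepsilon L}$ arcs of length
$2^{-L}$. The points of $E$ with $a_L<2^{-2\varepsilon L}$ then have
$|\nu|$-measure at most $2^{-\varepsilon L}$. Apply
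Proposition~\ref{prop:heavy} with $g=2\varepsilon L$ to the remaining points.
Letting $L\to\infty$ and then $|\nu|(G)\to1$, we get
$|\nu|(E)\le C\varepsilon\|\nu\|_b$. A set of packing dimension zero lies, for
each $\varepsilon$, in an increasing union of such sets $E$. Hence every
measure in $M_b(\T)$ vanishes on Borel sets of lower box dimension zero and on
Borel sets of packing dimension zero.
\end{remark}

\end{document}
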